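# A short proof that the graph distance between plane graphs is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya, Buchin, Kilgus, Sijben and Wenk proved that their Fréchet-based graph distance is NP-hard to decide for plane graphs, and NP-hard to approximate within 1.10566. We give a short proof from planar 3-colouring. We replace every edge, both of the input graph and of a triangle, by two opposite copies of one zigzag, and flatten the two graphs towards the same line segment. The proof gives hardness within every constant factor, for a fixed target graph, and for the strong and weak distances at once.

## 1. The problem and the result

A *plane graph* is a crossing-free straight-line drawing of a graph in $\mathbb R^2$, here with rational coordinates. A *graph mapping* $s\colon G\to H$ sends each vertex of $G$ to a point of $H$, possibly inside an edge, and each edge $uv$ to a simple path in $H$ from $s(u)$ to $s(v)$. The *directed strong* and *directed weak graph distances* of [1] are

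$$
\vec\delta(G,H)=\inf_s\max_{e\in E(G)}\delta_F(e,s(e)),\qquad
\vec\delta_w(G,H)=\inf_s\max_{e\in E(G)}\delta_{wF}(e,s(e)),
$$

where $\delta_F$ and $\delta_{wF}$ are the Fréchet and weak Fréchet distances. The undirected distances $\delta$ and $\delta_w$ are the maxima over the two directions. Of these four quantities, $\vec\delta_w(G,H)$ is the smallest and $\delta(G,H)$ is the largest.

### Previous results

Akitaya et al. proved that deciding $\vec\delta(G,H)\le\varepsilon$ is NP-hard for plane graphs, and so is approximating $\vec\delta$ within 1.10566 [1, Theorems 5 and 6]. They reduce from monotone planar 3-SAT. Their proof lays out variable, permute, split, wire and clause gadgets, the last built around a not-all-equal gadget. These are verified through the geometry of $\varepsilon$-balls and $\varepsilon$-tubes.

Buchin, Kißler and Kubon summarise the state of the art as of December 2026 in [2, Tables 1 and 2]. They record the following later results, which they attribute to their reference [10]; see also [3].

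- The weak distance between two plane graphs is also NP-hard to approximate within 1.10566.
- Hardness within every constant factor holds if the target may have crossings, or in dimension at least three.
- Hardness for a target of constant size holds if planarity is not required.

For two plane graphs, the best factor listed there is still 1.10566.

### What is new

**Theorem.** *Given a connected planar graph $X$ and a rational $0<\eta<1/8$, one can construct in polynomial time connected plane graphs $G$ and $H$ such that:*

1. *if $X$ is 3-colourable, then $\delta(G,H)\le\eta$;*
2. *otherwise, $\vec\delta_w(G,H)\ge 1/8$.*

*The graph $H$ has 57 vertices and depends only on $\eta$.*

Deciding whether a planar graph is 3-colourable is NP-complete [4], and we may assume connectivity by joining components with bridges. This is the only hardness result we use. Taking $\varepsilon=\eta=1/(16\alpha)$ gives the following.

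**Corollary.** *For plane graphs and each of the four distances, deciding whether the distance is at most $\varepsilon$ is NP-hard. So is approximating it within any constant $\alpha\ge1$, even for a fixed target graph depending only on $\alpha$.*

This contains Theorems 5 and 6 of [1], as well as Theorem 2 of [1] on general embedded graphs. The main contribution is the simpler proof, which uses one edge replacement and a one-dimensional analysis. To my knowledge, the arbitrary factor and the fixed target are also new for two plane graphs.

Two ingredients are classical. Replacing edges by asymmetric pieces, and using zigzag paths as labels, are standard in the study of graph homomorphisms [5, 6]. Separating the two classes of a planar bipartite graph by a curve that crosses each edge once is known in graph drawing [7]. We prove what we need of both.

## 2. Zigzags encode homomorphisms

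In Sections 2 and 3, $X$ and $Y$ are connected simple graphs with at least one edge. A *homomorphism* $X\to Y$ is a map of vertices that preserves adjacency. Thus a 3-colouring is a homomorphism to $K_3$.

We define a graph $\widehat X$ with a *height* function $h$. Its *nodes* are

- the vertices of $X$, at height 0, and
- one *peak* $p_{uv}$, at height 4, for each **ordered** pair $(u,v)$ of adjacent vertices.

Join $u$ to $p_{uv}$ by a strand of type 1, and join $v$ to $p_{uv}$ by a strand of type 2. A *strand of type $t$* is a new path of five edges whose vertices have heights

$$0,\quad 0,\quad t+1,\quad t,\quad 4,\quad 4 .$$

Regard $\widehat X$ as a topological space and extend $h$ linearly along edges. On its way to the peak, a strand of type $t$ descends just once, from $t+1$ to $t$. The level edges at its ends serve only to make the drawing easy, and are omitted in this picture.

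```
type 2:             o-----------o  p_uv
                     `---.
     v  o-----------------o

type 1:       o-----------------o  p_uv
               `---.
     u  o-----------o

height  0     1     2     3     4
```

**Lemma 1.**

(a) *A homomorphism $X\to Y$ induces a continuous height-preserving map $\widehat X\to\widehat Y$ that sends each edge linearly onto an edge.*

(b) *If a continuous map $f\colon\widehat X\to\widehat Y$ changes every height by less than $1/2$, then there is a homomorphism $X\to Y$.*

*Proof.* (a) Given a homomorphism $\varphi$, send $u$ to $\varphi(u)$, send $p_{uv}$ to $p_{\varphi(u)\varphi(v)}$, and send each strand to the corresponding strand of the same type.

(b) In $\widehat Y$, each component of $\{h<1\}$ or of $\{h>3\}$ contains exactly one node. For a node $w$ of $\widehat X$, the point $f(w)$ lies in such a component. Let $\varphi(w)$ be the node of that component. Then $\varphi$ sends vertices of $X$ to vertices of $Y$, and peaks to peaks.

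Let $\sigma$ be a strand of type $t$ from a vertex $u$ to a peak $p$. We claim that a strand of type $t$ joins $\varphi(u)$ to $\varphi(p)$.

The part of $\sigma$ below height $1/2$ is an initial segment. Its image is a connected subset of $\{h<1\}$, so it meets no node except possibly $\varphi(u)$. Likewise, the image of the part above height $7/2$ meets no node except possibly $\varphi(p)$. The rest of $\sigma$ is mapped into $\{0<h<4\}$, which contains no node.

Extend the path $f|_\sigma$ at both ends, inside the two components, to a path from $\varphi(u)$ to $\varphi(p)$. It meets no other node, so a subpath runs from $\varphi(u)$ to $\varphi(p)$ within a single strand. Let $t'$ be the type of that strand.

This subpath visits height $t'+1$ and later height $t'$. Both heights lie in $[1,3]$, so neither visit belongs to the extensions. Hence $\sigma$ has a point above height $t'+\frac12$ followed by a point below that height. Since $\sigma$ descends only from $t+1$ to $t$, we get $t'=t$. This proves the claim.

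Now let $uv$ be an edge of $X$, and write $\varphi(p_{uv})=p_{ab}$, where $ab$ is an edge of $Y$. The only strand of type 1 at $p_{ab}$ comes from $a$, and the only strand of type 2 comes from $b$. By the claim, $\varphi(u)=a$ and $\varphi(v)=b$. So $\varphi$ restricts to a homomorphism $X\to Y$. ∎

## 3. Flattening

**Lemma 2.** *Given a planar $X$ and a rational $\eta>0$, one can compute in polynomial time a crossing-free straight-line drawing of $\widehat X$ in which every point $z$ lies within $\eta/2$ of $(h(z),0)$.*

*Proof.* We order the strands and then stack them in that order.

**The order.** The graph $\widehat X$ is a subdivision of the planar multigraph $D$ obtained by doubling each edge of $X$. Each edge of $D$ carries one peak. Embed $D$ in the sphere, and draw its dual so that each dual edge crosses its primal edge at the peak. Subdivide the dual at the peaks, and take a spanning tree $T$ of this connected graph.

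The tree $T$ contains every peak and meets $\widehat X$ nowhere else. So the boundary of a thin neighbourhood of $T$ is a simple closed curve that crosses every strand exactly once. It has the peaks on one side and the vertices of $X$ on the other. Number the strands $1,\dots,N$ in their order along this curve. The numbering is computed from a combinatorial embedding by walking around $T$.

For a node $w$, let $S_w$ be the set of numbers of its strands. For distinct nodes $w,w'$ of the same height, there are no $i<j<k<l$ with $i,k\in S_w$ and $j,l\in S_{w'}$. Otherwise, two disjoint arcs on the same side of the curve would have alternating endpoints. Consequently:

$(*)$ One of $S_w,S_{w'}$ lies entirely before the other, or entirely between two consecutive elements of the other.

**The coordinates.** Put
$$a_w=\min S_w,\qquad d_w=\max S_w-\min S_w,\qquad \lambda=\frac{\eta}{4N}.$$
If strand $i$ has type $t$ and runs from $u$ to the peak $p$, place its six vertices as follows.

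| vertex | height | $x$ | $y$ |
|---|---|---|---|
| $u$ | $0$ | $-\lambda(d_u+1)$ | $\lambda a_u$ |
| second | $0$ | $-\lambda d_u$ | $\lambda i$ |
| third | $t+1$ | $t+1$ | $\lambda i$ |
| fourth | $t$ | $t$ | $\lambda(i+\frac12)$ |
| fifth | $4$ | $4+\lambda d_p$ | $\lambda(i+\frac12)$ |
| $p$ | $4$ | $4+\lambda(d_p+1)$ | $\lambda(a_p+\frac12)$ |

Every vertex $z$ is within $2\lambda N=\eta/2$ of $(h(z),0)$. By linearity, so is every point $z$ of an edge.

**There are no crossings.** In the region $0\le x\le4$, strand $i$ is a simple zigzag inside the strip $\lambda i\le y\le\lambda(i+\frac12)$. These strips are disjoint.

In the region $x\le0$, the strands at a vertex $u$ form a fork. It has a horizontal tooth of length $\lambda d_u$ at $y=\lambda i$ for each $i\in S_u$. The left ends of the teeth are joined to $u$, which lies further left, so the fork does not cross itself.

Consider the forks of two vertices $u$ and $v$, and apply $(*)$. If one of $S_u,S_v$ precedes the other, the forks lie in disjoint horizontal strips. Otherwise, say $S_v$ lies between consecutive elements of $S_u$. Then $d_v+1<d_u$, so the whole fork of $v$ lies in the gap between two consecutive teeth of $u$. In both cases the forks are disjoint.

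The same argument applies to the peaks in the region $x\ge4$. ∎

## 4. Proof of the theorem

Attach a triangle to $X$ at one vertex. This preserves planarity and connectivity, and does not affect 3-colourability. It ensures that there is a homomorphism $K_3\to X$, which is needed only for the undirected distances.

Let $H$ be the drawing of $\widehat{K_3}$ from Lemma 2. It has $3+6+12\cdot4=57$ vertices. Let $G$ be the drawing of $\widehat X$ from Lemma 2, with every edge subdivided into 12 equal parts. The subdivision is there to handle the weak distance: $h$ now varies by at most $3/12=1/4$ on each edge of $G$. By Lemma 2 and the triangle inequality,

$$
\Big|\,\|z-z'\|-|h(z)-h(z')|\,\Big|\le\eta\qquad\text{for all } z\in G,\ z'\in H. \tag{1}
$$

**Part 1.** If $X$ is 3-colourable, there are homomorphisms $X\to K_3$ and $K_3\to X$. Lemma 1(a) gives height-preserving maps $G\to H$ and $H\to G$. They send each edge linearly onto a segment in the other graph, so they are graph mappings. By (1), they move each point by at most $\eta$. Hence $\delta(G,H)\le\eta$.

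**Part 2.** Suppose $\vec\delta_w(G,H)<1/8$. Choose a graph mapping $s$ with $\delta_{wF}(e,s(e))<1/8$ for every edge $e$. Parametrising each path $s(e)$ by $e$ gives a continuous map $f\colon G\to H$.

For $z\in e$, the point $f(z)$ lies on $s(e)$, so it is within $1/8$ of some point $z^*\in e$. By (1),

$$
|h(f(z))-h(z)|\le|h(f(z))-h(z^*)|+|h(z^*)-h(z)|\le\Big(\frac18+\eta\Big)+\frac14<\frac12 .
$$

Lemma 1(b) gives a homomorphism $X\to K_3$, so $X$ is 3-colourable. ∎

## 5. Relation to the known algorithms

The weak distance between plane graphs can be decided in polynomial time when $G$ is *spike-free*, a condition that excludes thin cycles and sharp turns [2, Definition 6]. Theorem 3 of the arXiv version of [1] omits this hypothesis, which cannot be dropped unless P = NP.

Our instances lie in a strip of width less than $\eta$ and are not spike-free. The gadget instances of [1] are recorded in [2] as spike-free. That extra property is not part of Theorems 5 and 6 of [1], and we do not reprove it. The angle-dependent approximation in [1, Theorem 8] assumes that adjacent vertices have disjoint $\varepsilon$-balls, so it does not apply to our instances either.
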